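\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Flat}{\mathrm{Flat}}

\title{Weighted Reachability beyond Pushdown Systems:\\ A Dichotomy for Bounded Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total weight of the runs of a pushdown system can be computed over every bounded semiring. We ask which other kinds of storage have this property. For automata whose storage is a finitely generated group, we prove that weighted reachability is decidable over all computable bounded semirings if and only if the group is virtually free. Thus no group storage that is more powerful than a stack admits a generic analysis.

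We also give an exact criterion for an individual system. We introduce locally proper languages and consider a vector addition system with states, or an automaton over a group with decidable reachability. If its language of runs is locally proper, then the analysis is undecidable over some semiring without infinite chains. Otherwise, one fixed procedure performs the analysis over every computable bounded semiring, although the language need not be context-free. As applications, we show that context-bounded analysis is decidable for three contexts and undecidable for four, and that a bounded semiring need not have a bounded tensor product. For two counters, undecidability holds over a semiring of height two.
\end{abstract}

\section{Introduction}

Weighted pushdown systems separate the analysis of a recursive program into two independent parts. The designer of an analysis supplies a semiring, and a fixed procedure computes the join of the weights of all runs~\cite{BET,RSJM}. The only requirement for termination is that the semiring be bounded, that is, have no infinite ascending chain. Minamide~\cite{Min} presented pushdown systems as automata over a monoid of stack signatures, and used this view to weaken the requirement on the semiring.

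The same view suggests changing the monoid. Ordinary reachability is decidable for many kinds of storage other than a stack, including counters, higher-order stacks, and several stacks with a bounded number of context switches. One would like to have a weighted analysis for them that again asks only for boundedness. The procedure of Lal \textit{et al.}~\cite{LTKR} for context-bounded analysis asks for more: the semiring must come with a tensor product. This raises the question whether such assumptions can be removed, and in general which storage admits an analysis over all bounded semirings.

We first answer the question for a single system. The answer depends on a property of its set of runs that we call \emph{local properness}. Informally, a language is locally proper if it contains words that make steady progress in the storage when viewed through an arbitrarily large window, although all of them have the same total effect. The boundary of a large square in $\ZZ^2$ is the basic example. The runs of a pushdown system never have this property.

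For languages that are not locally proper, we give a \emph{reduction procedure}. It collects factors whose weight is dominated by the weights of shorter replacements, and uses ordinary reachability to test whether every long run contains one of them. For locally proper languages, we construct a computable semiring over which the analysis is undecidable. Both results apply to vector addition systems with states and to automata over groups with decidable reachability. For these systems the procedure is therefore complete: if the analysis of a system is decidable over each computable bounded semiring, possibly by a different algorithm for each, then the procedure performs it over all of them.

We then classify all storages that are groups. A group is \emph{virtually free} if it has a free subgroup of finite index. By the theorem of Muller and Schupp~\cite{MS,Dun}, these are the finitely generated groups whose automata accept only context-free languages. Our main result, Theorem~\ref{thm:groups}, is the following.
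\begin{quote}
\emph{Weighted reachability for automata over a finitely generated group $G$ is decidable over every computable bounded semiring if and only if $G$ is virtually free.}
\end{quote}

We present three applications. The first is to counters: for a fixed system with two counters, the analysis is undecidable over a flat lattice whose operations take polynomial time. The second is to context-bounded analysis, where four contexts are the exact threshold of undecidability. In contrast, any number of contexts can be handled if the semiring has a known finite height. The third shows that tensor products do not always exist.

Section~\ref{sec:prelim} recalls semirings and states the problem. Section~\ref{sec:proper} introduces locally proper languages and states the dichotomy, whose two halves are proved in Sections~\ref{sec:procedure} and~\ref{sec:semiring}. Section~\ref{sec:groups} treats groups, and Section~\ref{sec:app} contains the applications. Related work and open questions close the paper.

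\section{Semirings and Weighted Reachability}\label{sec:prelim}

All semirings in this paper are idempotent, and alphabets are finite unless stated otherwise.

\begin{defi}
A \emph{semiring} $\cS=\tup{D,\oplus,\otimes,0,1}$ consists of an idempotent commutative monoid $\tup{D,\oplus,0}$ and a monoid $\tup{D,\otimes,1}$ such that $\otimes$ distributes over $\oplus$ on both sides and $0\otimes x=x\otimes 0=0$. We write $x\sqsubseteq y$ if $x\oplus y=y$.
\begin{itemize}
\item $\cS$ is \emph{bounded} if it has no infinite strictly ascending chain.
\item $\cS$ has \emph{height at most $h$} if every chain has at most $h+1$ elements.
\item $\cS$ is \emph{computable} if its elements are represented by a decidable set of codes on which $\oplus$, $\otimes$, and equality are computable.
\end{itemize}
\end{defi}

A \emph{weighting} is a function $\mu:\Sigma\to D$, extended multiplicatively to $\Sigma^*$. In a bounded semiring every subset has a least upper bound, and this is the join of a finite subset. For $L\subseteq\Sigma^*$ we can therefore define
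\[ \delta(L,\mu)=\bigoplus\{\mu(w)\mid w\in L\}. \]
We think of $\Sigma$ as the set of transition rules of a system and of $L$ as its set of runs between two configurations. The \emph{weighted reachability problem} $\WR(L,\cS)$ is to decide, given $\mu$ and $e\in D$, whether $\delta(L,\mu)\sqsubseteq e$. If it is undecidable, then $\delta(L,\mu)$ cannot be computed from $\mu$.

The following standard fact underlies the analysis of pushdown systems; see~\cite{RSJM,EKL}.

\begin{lem}\label{lem:cf}
Let $L$ be generated by a context-free grammar with $n$ nonterminals, and let $T_j\subseteq L$ be the finite set of words with a derivation tree of height at most $j$.
\begin{enumerate}
\item Over a bounded semiring, $\delta(L,\mu)$ can be computed by using only the semiring operations and equality tests.
\item Over a semiring of height at most $h$, we have $\delta(L,\mu)=\delta(T_{nh},\mu)$ for every $\mu$.
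\end{enumerate}
\end{lem}
\begin{proof}
Let $x_j(A)$ be the join of the weights of the words derived from the nonterminal $A$ by a tree of height at most $j$, so that $x_0(A)=0$. By distributivity, $x_{j+1}\in D^n$ is obtained from $x_j$ by a polynomial map that does not depend on $j$. The sequence is ascending, and it is constant from the first $j$ with $x_j=x_{j+1}$. Such a $j$ exists by boundedness, and $j\le nh$ if the height is at most $h$.
\end{proof}

\begin{defi}
An \emph{automaton over a monoid $M$} is a structure $\cA=\tup{\Sigma,R,\eta,z}$, where $R\subseteq\Sigma^*$ is a regular language, $\eta:\Sigma^*\to M$ is a morphism, and $z\in M$. Its language is $L(\cA)=R\cap\eta^{-1}(z)$.
\end{defi}

Here $R$ describes the finite control, and $\eta(w)$ is the \emph{effect} of $w$ on the storage. If $M$ is a finitely generated group, we take $z=1$ and give each $\eta(a)$ as a word in the generators. The group has \emph{decidable reachability} if emptiness of $L(\cA)$ is decidable for such automata.

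A \emph{vector addition system with states} (VASS) is an automaton over $\ZZ^d$ together with an initial vector $x_0\in\NN^d$. Its language consists of those $w\in L(\cA)$ such that $x_0+\eta(u)\in\NN^d$ for every prefix $u$ of $w$. Emptiness of this language is decidable~\cite{Mayr}.

We will use the following known construction; see~\cite{JRZ}.

\begin{exa}\label{exa:flat}
Let $M$ be a monoid that is cancellative on both sides. The \emph{flat semiring} $\Flat(M)$ has the elements $M\cup\{0,\top\}$. Distinct elements of $M$ are incomparable and lie between $0$ and $\top$. Multiplication extends that of $M$, with $\top\otimes x=x\otimes\top=\top$ for $x\ne0$. Distributivity holds because $g\neq g'$ implies $xg\ne xg'$ and $gx\ne g'x$ in $M$. This semiring has height two.
\end{exa}

\section{Locally Proper Languages}\label{sec:proper}

We fix a morphism $\eta:\Sigma^*\to M$ such that $\eta(u)=\eta(v)$ is decidable. Replacing $M$ by the image of $\eta$, we represent elements of $M$ by words. The sets $\eta^{-1}(g)$ are called \emph{fibres}. In this section and the next two, $L$ is a language contained in a single fibre $\eta^{-1}(z)$. A \emph{factor} of a word is a contiguous subword.

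\begin{defi}\label{def:proper}
A language $W\subseteq\Sigma^*$ is \emph{proper} if it is decidable, contains $\epsilon$, is closed under taking factors, and has finite intersection with every fibre.

The language $L$ is \emph{locally proper} if there is a proper language $W$ with the following property: for every $m\in\NN$, some word of $L\setminus W$ has all its factors of length at most $m$ in $W$.
\end{defi}

It is essential that $W$ does not depend on $m$.

\begin{exa}\label{exa:square}
Let $M=\ZZ^2$, $\eta(a)=-\eta(c)=(1,0)$, and $\eta(b)=-\eta(d)=(0,1)$. The language
\[ L_\square=\{a^ib^jc^id^j\mid i,j\in\NN\} \]
is locally proper. Indeed, $W=a^*b^*\cup b^*c^*\cup c^*d^*$ is proper, because the effect of a word in $W$ determines its length. For $m\ge1$, the word $a^mb^mc^md^m$ is not in $W$, while its factors of length at most $m$ are.
\end{exa}

\begin{exa}\label{exa:pds}
Let $\Sigma$ be the set of rules of a pushdown system, and let $\eta$ map the rule $\tup{p,\gamma}\hookrightarrow\tup{p',u}$ to its stack signature $\gamma/u$~\cite{Min}. Call a run from some $\tup{p,\gamma}$ to some $\tup{p',\epsilon}$ a \emph{popping run}. Its effect is $\gamma/\epsilon$. The set $L$ of popping runs between two given configurations is not locally proper.

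To see this, let $W$ be proper. There is an $N\ge1$ such that no popping run longer than $N$ belongs to $W$. A popping run consists of one rule followed by at most $r$ popping runs, where $r\ge1$ bounds the number of symbols pushed by a rule. Hence a popping run longer than $N$ has a factor that is a popping run of length between $N+1$ and $rN+1$: take a shortest one among those longer than $N$. It follows that every word of $L\setminus W$ has a factor of length at most $rN+1$ outside $W$.
\end{exa}

\begin{exa}\label{exa:noncf}
Consider the VASS with $R=a^*b^*c^*d^*$, $\eta(a)=-\eta(d)=(1,0)$, $\eta(b)=-\eta(c)=(-1,1)$, and $x_0=z=(0,0)$. Its language is
\[ L=\{a^nb^kc^kd^n\mid k\le n\}. \]
The pumping lemma, applied to a word with $k=n$, shows that $L$ is not context-free. Nevertheless $L$ is not locally proper. Given a proper $W$, choose $j$ with $b^jc^j\notin W$, and then $i$ with $a^ib^kc^kd^i\notin W$ for all $k<j$. A word of $L$ either contains one of these words or is shorter than $2i+2j$. So the condition of Definition~\ref{def:proper} fails for $m=2i+2j$.
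\end{exa}

Our procedure needs to know when one factor of a run may be replaced by another. Recall that a quasi-order is a \emph{well-quasi-order} if every infinite sequence has an infinite non-decreasing subsequence.

\begin{defi}
A \emph{replacement order} for $L$ is a decidable quasi-order $\preceq$ on $\Sigma^*$ such that
\begin{itemize}
\item if $u\preceq v$ and $xvy\in L$, then $xuy\in L$, and
\item the restriction of $\preceq$ to each fibre is a well-quasi-order.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:replace}
The language of an automaton over $M$ has a replacement order. So does the language of a VASS.
\end{lem}
\begin{proof}
For an automaton, let $u\preceq v$ if $\eta(u)=\eta(v)$ and the two words induce the same function on the states of a deterministic finite automaton for $R$. This is an equivalence with finitely many classes in each fibre, and it has the replacement property.

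For a VASS, let $\mathrm{need}(v)$ be the least vector $x\in\NN^d$ such that $x+\eta(v')\in\NN^d$ for every prefix $v'$ of $v$. Require in addition that $\mathrm{need}(u)\le\mathrm{need}(v)$. Then $u$ can be executed whenever $v$ can. By Dickson's lemma, we obtain a well-quasi-order on each fibre.
\end{proof}

We can now state the dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $L\subseteq\eta^{-1}(z)$.
\begin{enumerate}
\item Suppose that $L$ has a replacement order, and that emptiness of $L\cap R'$ is decidable for a given regular language $R'$. If $L$ is not locally proper, then the procedure of Section~\ref{sec:procedure} computes $\delta(L,\mu)$ over every computable bounded semiring.
\item Suppose that $M$ is cancellative and $L$ is decidable. If $L$ is locally proper, then there is a computable semiring $\cS$ without infinite chains such that $\WR(L,\cS)$ is $\Pi^0_1$-complete.
\end{enumerate}
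\end{thm}

\begin{cor}\label{cor:dichotomy}
Let $L$ be the language of a VASS, or of an automaton over a finitely generated group with decidable reachability. Then $\WR(L,\cS)$ is decidable for every computable bounded semiring $\cS$ if and only if $L$ is not locally proper.
\end{cor}
\begin{proof}
Both classes of languages are effectively closed under intersection with regular languages and have decidable emptiness. Groups are cancellative, and decidable reachability implies a decidable word problem. With Lemma~\ref{lem:replace}, the assumptions of both parts of the theorem hold.
\end{proof}

\section{The Reduction Procedure}\label{sec:procedure}

We prove the first part of Theorem~\ref{thm:dichotomy}. Fix a replacement order $\preceq$, a computable bounded semiring, and a weighting $\mu$. A nonempty word $v$ is \emph{reducible} if
\[ \mu(v)\sqsubseteq\bigoplus\{\mu(u)\mid u\preceq v\text{ and }|u|<|v|\}. \]
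The join is over a finite set, so reducibility is decidable. The procedure performs the following steps for $m=1,2,3,\ldots$
\begin{enumerate}
\item Compute the set $V_m$ of reducible words of length at most $m$.
\item Let $R_m$ be the regular language of words that are longer than $m$ and have no factor in $V_m$. Test whether $L\cap R_m$ is empty.
\item If it is empty, stop and return $\bigoplus\{\mu(w)\mid w\in L\text{ and }|w|\le m\}$.
\end{enumerate}
The membership tests in the last step are special cases of the emptiness test. Correctness and termination are shown separately.

\begin{lem}
If the procedure returns $e$, then $e=\delta(L,\mu)$.
\end{lem}
\begin{proof}
Clearly $e\sqsubseteq\delta(L,\mu)$. Suppose that the procedure stops at $m$. We show $\mu(w)\sqsubseteq e$ for all $w\in L$ by induction on $|w|$. This is immediate if $|w|\le m$. Otherwise $w\notin R_m$ gives $w=xvy$ with $v$ reducible. By distributivity,
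\[ \mu(w)\sqsubseteq\bigoplus\{\mu(xuy)\mid u\preceq v\text{ and }|u|<|v|\}. \]
Each word $xuy$ on the right belongs to $L$ and is shorter than $w$, so the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem:irreducible}
The set $W_\mu$ of words without a reducible factor is proper.
\end{lem}
\begin{proof}
It is decidable, contains $\epsilon$, and is closed under factors. Suppose that it has infinitely many words in one fibre. Choose a sequence of nonempty such words with strictly increasing lengths. By passing to a subsequence we obtain
\[ v_1\preceq v_2\preceq\cdots\qquad\text{with}\qquad |v_1|<|v_2|<\cdots. \]
As $v_{i+1}$ is not reducible, $\mu(v_{i+1})\not\sqsubseteq\mu(v_1)\oplus\cdots\oplus\mu(v_i)$. These partial joins therefore form an infinite strictly ascending chain, which contradicts boundedness.
\end{proof}

\begin{lem}
If $L$ is not locally proper, then the procedure stops.
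\end{lem}
\begin{proof}
By Lemma~\ref{lem:irreducible} and the assumption, there is an $m_0$ such that every word of $L\setminus W_\mu$ has a factor of length at most $m_0$ outside $W_\mu$. This factor in turn has a factor in $V_{m_0}$. The set $L\cap W_\mu$ is finite, since $L$ lies in one fibre. Thus $L\cap R_m$ is empty as soon as $m$ is at least $m_0$ and at least the length of every word in $L\cap W_\mu$.
\end{proof}

By Examples~\ref{exa:pds} and~\ref{exa:noncf}, the procedure handles pushdown systems as well as some systems whose runs are not context-free.

\section{Constructing a Semiring from Proper Languages}\label{sec:semiring}

We prove the second part of Theorem~\ref{thm:dichotomy}, so $M$ is cancellative in this section. The weight of a set of words will record their common effect, together with those words of the set that lie in a proper language. Properness keeps all chains finite. To obtain one semiring for all instances of the halting problem, we treat a sequence of proper languages at once and distinguish them by colours.

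For $k\in\NN$ and $w\in\Sigma^*$, let $w^{(k)}$ be the word over $\Sigma\times\NN$ obtained by giving every letter of $w$ the colour $k$. We use the same notation for languages.

\begin{lem}\label{lem:construction}
Let $W_0,W_1,\ldots$ be proper languages such that $w\in W_k$ is decidable given $w$ and $k$. There are a computable semiring $\cS$ without infinite chains and weightings $\mu_k$, computable from $k$, with the following properties.
\begin{enumerate}
\item $\cS$ has an element $\tup{g,k,A^{(k)}}$ for all $g\in M$, $k\in\NN$, and $A\subseteq W_k\cap\eta^{-1}(g)$. Moreover, $\tup{g,k,A^{(k)}}\sqsubseteq\tup{g,k,B^{(k)}}$ if and only if $A\subseteq B$.
\item If $X\subseteq\eta^{-1}(g)$ contains a nonempty word, then $\delta(X,\mu_k)=\tup{g,k,(X\cap W_k)^{(k)}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\widehat W=\bigcup_k W_k^{(k)}$, which is closed under factors. Each of the following three structures satisfies the semiring axioms that do not mention $0$.
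\begin{itemize}
\item The set $M\cup\{\top\}$ of nonzero elements of $\Flat(M)$.
\item The lattice $\NN\cup\{\bot,\top\}$ in which distinct numbers are incomparable. Both operations are the join, and the unit is $\bot$.
\item The set of finite subsets of $\widehat W$, with union as addition, $A\otimes B=AB\cap\widehat W$, and unit $\{\epsilon\}$. Multiplication is associative because $\widehat W$ is closed under factors.
\end{itemize}
Consider the direct product of the three. Call a triple $\tup{g,c,A}$ \emph{degenerate} if $g=\top$ or $c=\top$. Call it \emph{consistent} if it is not degenerate and every word of $A$ has effect $g$ and has only letters of colour $c$. Here the effect ignores colours, and for $c=\bot$ the condition implies $A\subseteq\{\epsilon\}$.

The unit $\tup{1,\bot,\{\epsilon\}}$ is consistent. The sum or product of two consistent triples is consistent or degenerate. A sum or product with a degenerate argument is degenerate. Hence the consistent and degenerate triples form a substructure, on which identifying all degenerate triples is a congruence. We write $\top$ for their class. Let $\cS$ be the quotient with a new element $0$ that is neutral for $\oplus$ and absorbing for $\otimes$. Then $\cS$ is a semiring, and it is computable because consistency and equality of triples are decidable.

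For consistent triples, $\tup{g,c,A}\sqsubseteq\tup{g',c',A'}$ holds exactly when $g=g'$, $c\in\{\bot,c'\}$, and $A\subseteq A'$. This gives the first property. It also shows that the consistent triples of a chain have a common first component $g$ and use at most one colour $k\in\NN$. Since $W_k\cap\eta^{-1}(g)$ is finite, every chain is finite.

Define $\mu_k(a)=\tup{\eta(a),k,\{a^{(k)}\}\cap\widehat W}$ for $a\in\Sigma$. By closure under factors,
\[ \mu_k(w)=\tup{\eta(w),k,\{w^{(k)}\}\cap\widehat W} \]
for every nonempty $w$, while $\mu_k(\epsilon)$ is the unit. Taking the join over $X$ gives the second property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,(2)]
Let $W$ witness that $L$ is locally proper. Let $w_m$ be the first word of $L\setminus W$, in length-lexicographic order, whose factors of length at most $m$ all belong to $W$. It is computable from $m$, because $L$ and $W$ are decidable. Fix an enumeration of Turing machines, run on the empty input, and put
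\[
W_k=\begin{cases}
W\cup\{v\mid v\text{ is a factor of }w_m\} & \text{if machine $k$ halts after exactly $m$ steps,}\\
W & \text{if machine $k$ does not halt.}
\end{cases}
\]

To decide $v\in W_k$, run machine $k$ for $|v|$ steps. If it has halted, we know $m$ and use the definition. If it has not, then $v\in W_k$ is equivalent to $v\in W$: should the machine halt after $m>|v|$ steps, every factor of $w_m$ of length $|v|$ is already in $W$. Each $W_k$ is closed under factors and differs from $W$ by a finite set, so it is proper.

Apply Lemma~\ref{lem:construction} to this sequence. The set $L\cap W$ is a fixed finite set, so $e_k=\tup{z,k,(L\cap W)^{(k)}}$ is computable from $k$. The language $L$ contains the nonempty word $w_0$, and hence
\[ \delta(L,\mu_k)\sqsubseteq e_k\quad\Longleftrightarrow\quad L\cap W_k\subseteq L\cap W. \]
The inclusion holds if machine $k$ does not halt. If it halts after $m$ steps, then $w_m$ violates the inclusion. Thus $\WR(L,\cS)$ is $\Pi^0_1$-hard. It belongs to $\Pi^0_1$, since it asks whether $\mu(w)\sqsubseteq e$ for all $w\in L$.
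\end{proof}

\section{Automata over Groups}\label{sec:groups}

Let $G$ be a group with a finite generating set $\Sigma$ closed under inverses, and let $\eta:\Sigma^*\to G$ be evaluation. We write $d_G$ for the word metric and $\|w\|=d_G(1,\eta(w))$. A word is \emph{geodesic} if $|w|=\|w\|$. The language $\WP(G)=\eta^{-1}(1)$ is that of an automaton over $G$ with a single control state.

\begin{thm}\label{thm:groups}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is virtually free.
\item There is one procedure, using only the semiring operations and equality tests, that computes $\delta(L(\cA),\mu)$ for every automaton $\cA$ over $G$ and every bounded semiring.
\item For every computable bounded semiring, it is decidable, given $\cA$, $\mu$, and $e$, whether $\delta(L(\cA),\mu)\sqsubseteq e$.
\item The same problem is decidable for every computable semiring without infinite chains.
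\end{enumerate}
If $G$ has a decidable word problem and is not virtually free, then $\WR(\WP(G),\cS)$ is already $\Pi^0_1$-complete for some computable semiring $\cS$ without infinite chains.
\end{thm}

We use three known results.
\begin{itemize}
\item If $G$ is virtually free, then $\WP(G)$ is context-free~\cite{MS}.
\item If $G$ has a finite presentation with a linear isoperimetric inequality, then $G$ is hyperbolic. This is due to Gromov; see~\cite[Chapter III.$\Gamma$.2]{BH}.
\item If $G$ is hyperbolic and not virtually free, then the hyperbolic plane $\HH^2$ embeds quasi-isometrically into $G$. This is the theorem of Bonk and Kleiner~\cite{BK}. It means that there are an integer $K\ge1$ and a map $\varphi:\HH^2\to G$ such that, for all $p,q\in\HH^2$,
\begin{equation}\label{eq:qi}
d_{\HH}(p,q)/K-K\;\le\; d_G(\varphi(p),\varphi(q))\;\le\; K\,d_{\HH}(p,q)+K.
\end{equation}
\end{itemize}

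The next two lemmas show that $\WP(G)$ is locally proper whenever $G$ has a decidable word problem and is not virtually free.

\begin{lem}\label{lem:nonhyp}
If $G$ has a decidable word problem and is not hyperbolic, then $\WP(G)$ is locally proper.
\end{lem}
\begin{proof}
The set $W$ of geodesic words is proper, and $\WP(G)\cap W=\{\epsilon\}$. Suppose that the condition of Definition~\ref{def:proper} fails for $W$ and some $m$. Then every nonempty word of $\WP(G)$ has a factor $v$ of length at most $m$ that is not geodesic. Replacing $v$ by a shorter word with the same effect applies one relator of length less than $2m$. So every $w\in\WP(G)$ is transformed into $\epsilon$ by at most $|w|$ applications of such relators. These relators give a finite presentation of $G$ with a linear isoperimetric inequality, a contradiction.
\end{proof}

In a hyperbolic group, a word that is geodesic in all sufficiently large windows cannot return to the identity. We therefore need a larger proper language. We obtain it from circles in $\HH^2$, whose arcs are distorted at most exponentially, uniformly in the radius.

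\begin{lem}\label{lem:hyp}
If $G$ has a decidable word problem and admits a map $\varphi$ satisfying~\eqref{eq:qi}, then $\WP(G)$ is locally proper.
\end{lem}
\begin{proof}
Consider two points on a circle of radius $\rho$ in $\HH^2$, with central angle $\theta\le\pi$. The arc between them has length $s=\theta\sinh\rho$, and their distance $d$ satisfies $\sinh(d/2)=\sinh\rho\,\sin(\theta/2)$. Since $\sin(\theta/2)\ge\theta/\pi$, we have
\begin{equation}\label{eq:arc}
s\le\pi\sinh(d/2)\le 2e^{d/2}.
\end{equation}

For $m\ge1$, take a circle of circumference $2m$ and divide it into arcs of length one by points $p_0,p_1,\ldots,p_{2m}=p_0$. By~\eqref{eq:qi}, there are words $u_i$ with
\[ \eta(u_i)=\varphi(p_{i-1})^{-1}\varphi(p_i)\qquad\text{and}\qquad 1\le|u_i|\le 2K. \]
If the two images coincide, we take a generator followed by its inverse. The word $w_m=u_1\cdots u_{2m}$ belongs to $\WP(G)$ and has length at least $2m$.

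Let $v$ be a nonempty factor of $w_m$ with $|v|\le m$, starting in $u_{i+1}$ and ending in $u_j$. As the words $u_l$ are nonempty, $j-i\le|v|\le m$. Thus the arc from $p_i$ to $p_j$, whose length is $j-i$, is at most half of the circle. We have $d_G(\varphi(p_i),\varphi(p_j))\le\|v\|+4K$, so~\eqref{eq:qi} gives $d_{\HH}(p_i,p_j)\le K(\|v\|+5K)$. By~\eqref{eq:arc},
\[ |v|\le 2K(j-i)\le 4K\,e^{K(\|v\|+5K)/2}\le c^{\|v\|+1} \]
for an integer $c$ that depends only on $K$.

Let $W$ be the set of words all of whose factors $v$ satisfy $|v|\le c^{\|v\|+1}$. This set contains $\epsilon$, is closed under factors, and is finite in each fibre. It is decidable because $\|v\|$ is computable. Hence it is proper. We have shown that the factors of $w_m$ of length at most $m$ lie in $W$. For $m\ge c$ we have $w_m\notin W$, since $\|w_m\|=0$ and $|w_m|>c$. The word $w_c$ also serves for all $m<c$.
\end{proof}

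\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Assume (1). The language $L(\cA)$ is the intersection of a regular language with an inverse morphic image of $\WP(G)$. It is therefore effectively context-free, and (2) follows from Lemma~\ref{lem:cf}. Clearly (2) implies (3), and (3) implies (4).

Assume (4). Over the Boolean semiring, with all weights equal to $1$, we have $\delta(L(\cA),\mu)\sqsubseteq0$ exactly when $L(\cA)$ is empty. Taking for $R$ a single word shows that $G$ has a decidable word problem. If $G$ is not virtually free, then $\WP(G)$ is locally proper, either by Lemma~\ref{lem:nonhyp} or by the theorem of Bonk and Kleiner together with Lemma~\ref{lem:hyp}. Theorem~\ref{thm:dichotomy}\,(2) then contradicts (4). The same argument proves the last assertion.
\end{proof}

\section{Applications}\label{sec:app}

We now consider models used in program analysis. The semirings of Section~\ref{sec:semiring} have only finite chains, but in general these have no common bound on their length. We therefore also examine semirings of finite height. Counters and context-bounded stacks behave differently in this respect.

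\subsection{Two Counters and Higher-Order Stacks}

Consider the language
\[ L_\triangle=\{a^n\,x\,b^n\,y\,c^n\mid n\in\NN\}. \]
It is the language of an automaton over $\ZZ^2$, and also of a two-dimensional VASS. Take $R=a^*xb^*yc^*$, give $a$, $b$, $c$ the effects $(1,1)$, $(-1,0)$, $(0,-1)$, and give $x$ and $y$ the effect zero. Here a lattice of the same shape as that of constant propagation suffices for undecidability.

\begin{thm}\label{thm:flat}
There is a finitely generated cancellative monoid $N$, with a word problem solvable in polynomial time, such that $\WR(L_\triangle,\Flat(N))$ is $\Pi^0_1$-complete.
\end{thm}
\begin{proof}
Let $N$ be the monoid with generators $a,b,c,x,y,t$ defined by the rewriting rules
\[ a\,x\,t^k\,b^{i+1}\,y\,c\;\longrightarrow\; x\,t^k\,b^i\,y \qquad\text{if machine $k$ does not halt within $i$ steps.} \]
The rules decrease length. In a left-hand side, $a$ occurs only as the first letter and $c$ only as the last. Thus two different occurrences of left-hand sides never overlap, and every element of $N$ has a unique irreducible representative. For a standard enumeration of machines, the side condition can be tested in time polynomial in $k+i$, so this representative is computable in polynomial time.

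For left cancellation, let $s$ be a generator and $u$ an irreducible word. We show that $s$ and the normal form of $su$ determine $u$. The word $su$ is irreducible unless $s=a$ and $u=xt^kb^{i+1}ycu'$ for a pair $(k,i)$ that has a rule. In that case its normal form is $xt^kb^iyu'$: a left-hand side in this word would start with $a$ and so would lie in $u'$. This normal form begins with $x$, unlike those of the form $au$. Its first $y$ determines $k$, $i$, and $u'$, and hence $u$.

Right cancellation is similar. The word $us$ is irreducible unless $s=c$ and $u=u'axt^kb^{i+1}y$ for a pair $(k,i)$ that has a rule. Its normal form is then $u'xt^kb^iy$. This ends with $y$ rather than $c$, and its last $x$ determines $u$.

Let $\mu_k$ map $x$ to $xt^k$ and map $a,b,c,y$ to themselves. The weights of the words of $L_\triangle$ are then the elements $a^nxt^kb^nyc^n$. If machine $k$ does not halt, all of them equal $xt^ky$. If it halts within $i$ steps, the word with $n=i+1$ is irreducible and differs from $xt^ky$. Hence $\delta(L_\triangle,\mu_k)\sqsubseteq xt^ky$ if and only if machine $k$ does not halt. Membership in $\Pi^0_1$ is as before.
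\end{proof}

The theorem applies to every machine that accepts $L_\triangle$: give each transition the weight of the letter it reads, or the weight $1$ if it reads none. For example, a pushdown automaton of order two can count the letters $a$, duplicate its stack, and compare one copy with the letters $b$ and the other with the letters $c$. So weighted reachability is undecidable for a fixed pushdown system of order two over a fixed semiring of height two.

\subsection{Context-Bounded Analysis}

A \emph{concurrent pushdown system} has a finite set of shared states and finitely many threads, each with its own stack. A rule of a thread acts on the shared state and on the stack of that thread. A run has \emph{at most $K$ contexts} if it is a concatenation of $K$ possibly empty blocks, each using rules of a single thread. Given an initial configuration, a target state, and a regular set of target contents for each stack, the \emph{context-bounded analysis} is to compute the join of the weights of the runs with at most $K$ contexts that reach the target. Over the Boolean semiring this is decidable for every $K$~\cite{QR}.

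\begin{thm}\label{thm:contexts}\mbox{}
\begin{enumerate}
\item For $K\le3$, the context-bounded analysis can be performed over every computable bounded semiring.
\item For $K=4$, it is undecidable for a fixed system with two threads over a fixed computable semiring without infinite chains.
\item For every $K$, it can be performed over a computable semiring of finite height, given a bound $h$ on the height.
\end{enumerate}
\end{thm}
\begin{proof}
For the positive parts, fix the thread of each block and the shared states between the blocks. There are finitely many choices, and we take the join over them at the end. For a thread $i$ that owns $s$ blocks, let $L_i$ be the set of words
\[ \#_0\,u_1\,\#_1\cdots u_s\,\#_s \]
such that $u_1,\ldots,u_s$ are sequences of its rules with the prescribed first and last states, which together lead from its initial stack to a target stack. The markers $\#_j$ are distinct new letters. A pushdown automaton accepts $L_i$ by simulating the thread and changing its state at each marker, so $L_i$ is effectively context-free. The runs for our choice are exactly the interleavings of the blocks of one word from each $L_i$, in the prescribed order.

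For (1), merge adjacent blocks of the same thread. Then either no thread owns two blocks, or the owners are $i,j,i$. In the first case the set of runs is obtained from the $L_i$ by concatenation and erasing markers. In the second, the language of the block of $j$ is substituted for the middle marker of $L_i$, and the other markers are erased. A thread without a block only contributes a test on its initial stack. The set of runs is thus effectively context-free, and Lemma~\ref{lem:cf}\,(1) applies.

For (3), Lemma~\ref{lem:cf}\,(2) gives computable finite sets $T_i\subseteq L_i$ with $\delta(L_i,\nu)=\delta(T_i,\nu)$ for \emph{every} weighting $\nu$. Fix words for all threads other than $i$. The weight of their interleaving with $w\in L_i$ is $\nu(w)$, where $\nu$ agrees with the given weighting on rules and maps each marker to the weight of the blocks inserted in its place. So the join over $w\in L_i$ equals the join over $w\in T_i$. We can therefore replace each $L_i$ by $T_i$, one thread at a time, without changing the total join. What remains is a finite join.

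For (2), let the first thread push one symbol with each rule labelled $a$, and let the second thread then push one symbol with each rule labelled $b$. Next the first thread pops with rules labelled $c$, and finally the second pops with rules labelled $d$. The shared state enforces this order, and the rules that change it have weight $1$. The target requires both stacks to hold only their bottom symbols. Every run has at most four contexts, and the analysis computes $\delta(L_\square,\mu)$. The claim follows from Example~\ref{exa:square} and Theorem~\ref{thm:dichotomy}\,(2).
\end{proof}

\subsection{Tensor Products}

The procedure of Lal \textit{et al.}~\cite{LTKR} stores the weights of different contexts as one element of a second semiring. In the binary case its requirements include the following. A \emph{bounded tensor product} of $\cS$ is a bounded semiring $\cS'$, with domain $D'$, together with maps $\odot:D\times D\to D'$ and $r:D'\to D$ such that
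\begin{align*}
(x\odot y)\otimes(x'\odot y')&=(x\otimes x')\odot(y\otimes y'),\\
r(x\odot y)&=x\otimes y,\\
r(X\oplus Y)&=r(X)\oplus r(Y).
\end{align*}
Such a structure may fail to exist, even if it is not required to be computable.

\begin{prop}
There is a computable semiring without infinite chains that has no bounded tensor product.
\end{prop}
\begin{proof}
Let $\eta$ be as in Example~\ref{exa:square}, and let
\[ W=\{a^ib^mc^j\mid \min(i,j)\le m\}. \]
This language is closed under factors. The effect $(i-j,m)$ leaves only finitely many choices of $i$ and $j$, so $W$ is proper. Apply Lemma~\ref{lem:construction} with $W_k=W$ for all $k$, and put $\mu=\mu_0$.

Suppose that the resulting semiring has a bounded tensor product, and let $X=\mu(a)\odot\mu(c)$. By boundedness, $X^m\sqsubseteq X\oplus X^2\oplus\cdots\oplus X^{m-1}$ for some $m\ge2$. Multiplying on the right by $\mu(b^m)\odot1$ and applying $r$ gives
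\[ \mu(a^mb^mc^m)\sqsubseteq\bigoplus_{1\le n<m}\mu(a^nb^mc^n). \]
The words $a^nb^mc^n$ with $1\le n\le m$ are distinct, belong to $W$, and have the same effect. The inequality therefore contradicts Lemma~\ref{lem:construction}.
\end{proof}

\section{Related Work}

Weighted pushdown systems were developed by Bouajjani, Esparza, and Touili~\cite{BET} and by Reps \textit{et al.}~\cite{RSJM}. Minamide~\cite{Min} showed that it suffices to have boundedness in the weight domains indexed by the signatures $\gamma/\epsilon$. His treatment of pushdown systems as automata over a monoid is our starting point. Example~\ref{exa:pds} reflects his result, since it uses the finiteness of $W$ only in those fibres.

Muller and Schupp~\cite{MS}, together with the accessibility theorem of Dunwoody~\cite{Dun}, characterized the virtually free groups by the context-freeness of the word problem. Kuske and Lohrey~\cite{KL} characterized them by the decidability of the monadic second-order theory of the Cayley graph. Theorem~\ref{thm:groups} is a characterization of the same kind. Its geometric input is Gromov's criterion and the theorem of Bonk and Kleiner, and the argument of Lemma~\ref{lem:nonhyp} is the classical one for Dehn's algorithm. Our reduction procedure can be regarded as a weighted form of that algorithm. Example~\ref{exa:noncf} shows that the failure of context-freeness does not by itself imply undecidability.

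Several undecidability results for program analysis have different causes. That of Kam and Ullman~\cite{KU} uses transfer functions that are not distributive. In that of Ramalingam~\cite{Ram} for concurrent recursive programs, ordinary reachability is already undecidable. In Section~\ref{sec:app}, the weights are distributive and ordinary reachability is decidable.

Flat semirings over cancellative monoids, and semirings built from factor-closed sets of words, are studied in universal algebra~\cite{JRZ}. Lemma~\ref{lem:construction} combines these two constructions. Theorem~\ref{thm:contexts}\,(3) uses the idea of test sets for context-free languages~\cite{ACK}. The monoid of Theorem~\ref{thm:flat} is in the spirit of the examples of Harju, Karhum\"aki, and Plandowski~\cite{HKP}, in which a system of equations has no equivalent finite subsystem.

\section{Conclusions}

We have determined when weighted reachability is decidable over all computable bounded semirings, both for a given VASS and for a given automaton over a group with decidable reachability. Local properness is the only obstruction, and one procedure handles every system that is free of it. Among finitely generated groups, exactly the virtually free ones admit an analysis of all their automata. A weighted analysis for two counters, higher-order stacks, or four contexts must therefore assume more of its semiring than boundedness.

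The semirings in our negative results are constructed for the purpose. The results do not exclude algorithms for particular domains such as affine relations, and they have no bearing on the open equivalence problem for pushdown automata weighted over a field. Two questions arise directly from this work. We do not know whether local properness is decidable for a given VASS. We also do not know which groups admit an analysis over all computable semirings of finite height; Theorem~\ref{thm:flat} excludes those that contain $\ZZ^2$.

\end{document}
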